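\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\Ric}{\mathrm{Ric}}
\begin{document}

\begin{center}
{\bf Comment on bodies with an Einsteinian exterior\\
in string-dilaton and Brans--Dicke gravity.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

This comment asks when a material body in string-dilaton or Brans--Dicke
gravity can have the exterior field of general relativity. Kozyrev
\cite{Koz}, discussing \cite{CL}, observed that the vacuum equations admit
Einstein's solutions with a constant dilaton, and wrote down the linearized
one. He inferred that the theories agree in empty space and differ only
inside matter. These vacuum solutions do exist, but the interior decides
whether a body generates them. We prove, for the full nonlinear equations and
without any symmetry, that a weakly gravitating static body with nonnegative
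pressures never does. A spherical body needs a central redshift above $2$ if
$\omega\ge0$, and above $1.067\ldots$ for the string dilaton. Both numbers are
optimal. Above them, or arbitrarily close to them, the situation envisaged in
\cite{Koz} really occurs.

The action is
\[
\frac1{16\pi}\int\Big(\Phi\tilde R-\frac\omega\Phi(\tilde\nabla\Phi)^2\Big)
\sqrt{-\tilde g}\,d^4x+S_m[\tilde g],\qquad \beta=\frac1{2\omega+3}>0 .
\]
String-dilaton gravity without potential or axion is the case $\omega=-1$,
$\beta=1$. By a {\it body} we mean a smooth static solution on
$\mathbb R\times\mathbb R^3$ whose energy-momentum tensor is nonzero, has
compact spatial support, and has energy density and principal pressures with
\begin{equation}
\tilde p_i\ge0,\qquad \tilde p_1+\tilde p_2+\tilde p_3\le3\tilde\rho .
\label{ec}
\end{equation}
This includes all matter with $0\le\tilde p_i\le\tilde\rho$, such as ordinary
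fluids and collisionless gases. No equation of state is assumed. Write
\[
\Phi=e^{-2\beta s},\qquad
\tilde g=e^{2\beta s}\big(-e^{2U}dt^2+e^{-2U}h\big),\qquad V=U+\beta s .
\]
We require $U$, $s$ and $h_{ij}-\delta_{ij}$ to be $O(r^{-1})$, with first and
second derivatives $O(r^{-2})$ and $O(r^{-3})$. The largest redshift $z$ of a
static source, seen from infinity, is given by $L=\ln(1+z)=\sup(-V)$. Put
\[
E=\int\tilde\rho\sqrt{-\tilde g}\,d^3x,\qquad
\Pi=\int(\tilde p_1+\tilde p_2+\tilde p_3)\sqrt{-\tilde g}\,d^3x,\qquad
\Theta=\frac\Pi E .
\]
As recalled below, the Eddington parameter of the exterior field is
\begin{equation}
\gamma=\frac{\gamma_0+\Theta}{1+\gamma_0\Theta},\qquad
\gamma_0=\frac{\omega+1}{\omega+2},
\label{gamma}
\end{equation}
and the exterior can be {\it Einsteinian}, that is, Ricci flat near infinity,
only if $\Theta=1$. The problem is therefore to bound $\Theta$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\omega>-5/4$, that is, $\beta<2$.
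Every body, of any shape, satisfies
\begin{equation}
\Theta\Big(2-\frac{33L}{2-\beta}\Big)\le L .
\label{T1}
\end{equation}
In particular, an Einsteinian exterior requires
$L\ge(4\omega+5)/(35\omega+52)$. For the string dilaton this is $L\ge1/17$.}

\medskip
In spherical symmetry the bounds can be made exact. Define
\[
f(\tau)=\frac{1+\tau+\beta(1-\tau)}{D}\,\ln\frac{D+\tau}{D-\tau},\qquad
D=\sqrt{(1+\tau)^2+\beta(1-\tau)^2} .
\]
Then $f(1)=\ln3$, and $f(\tau)=2\tau+O(\tau^2)$ as $\tau\to0$.

\medskip\noindent{\bf Theorem 2.} {\it Consider a spherically symmetric body.

{\rm(a)} If $\omega\ge0$, then $L>f(\min\{\Theta,1\})$.

{\rm(b)} If $-5/4<\omega\le-10/11$ and $\Theta\ge1$, then $L>f(3)$.

{\rm(c)} If $-10/11<\omega<0$ and $\Theta\ge1$, then $z>1.39$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $\omega>-3/2$, $0<\tau\le3$ and
$1+\tau+\beta(1-\tau)\ge0$. There are spherical bodies with $\Theta=\tau$ and
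$L$ arbitrarily close to $f(\tau)$. If $\tau>1$, there are also spherical
bodies with an exactly Schwarzschild exterior, a nonconstant dilaton inside,
and $L$ arbitrarily close to $f(\tau)$. For $\tau\le2$ all these bodies obey
the dominant energy condition.}

\medskip
Thus (a) is optimal for every $\Theta\in(0,1]$, and the leading term
$\Theta\le L/2$ of (\ref{T1}) is optimal too. Let $z_*$ be the infimum of $z$
over spherical bodies with a Schwarzschild exterior. Use Theorem 2, and
Theorem 3 with $\tau\downarrow1$, $\tau=3$ and $\tau=(\beta+1)/(\beta-1)$
respectively. This gives
\[
z_*=\begin{cases}
2, & \omega\ge0,\\
e^{f(3)}-1, & -5/4<\omega\le-10/11,\\
0, & -3/2<\omega\le-5/4,
\end{cases}
\]
and $1.39<z_*\le2$ in the remaining interval. So the restriction on $\omega$
in Theorem 1 cannot be relaxed. For the string dilaton
\[
z_*=\left(\frac{\sqrt{20}+3}{\sqrt{20}-3}\right)^{1/\sqrt5}-1=1.067\ldots
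\]

The post-Newtonian formalism \cite{Will} gives $\gamma=\gamma_0$ as the first
term of a formal expansion. Exact integral formulas for the mass and scalar
charge go back to Damour and Esposito-Far\`ese \cite{DEF}. The closest work to
ours is that of Chauvineau and Nguyen \cite{CN}, who obtained (\ref{gamma})
for spherical stars and noted that the exterior becomes Schwarzschild as
$\Theta\to1$. They treat $\Theta$ as a free characteristic of the source, and
allow a sizeable $\Theta$ even in weak fields. Theorems 1--3 supply the
constraint that the remaining field equations put on it. The scalar-tensor
Buchdahl inequality of \cite{TKW} limits how compact a star can be, which is
the opposite question.

In general relativity, Andr\'easson \cite{And} showed that thin shells
saturate the Buchdahl bound; his traceless shell is our limiting case $z=2$.
Andr\'easson and Riojas \cite{AR}, extending results of Hod, proved the sharp
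bound $\sup 2m/r\ge2/3$ for spherical matter whose trace is nonnegative at
every point. Calogero et al.\ \cite{Cal} bounded the central redshift of
spherical Vlasov equilibria from below by their binding energy. Our hypothesis
concerns only the integrated trace, the dilaton is fully coupled, and
Theorem 1 needs no symmetry. Its proof uses Witten's spinor \cite{Wit}. The
positive mass theorem was applied to static stars in \cite{SY}. Differentiating
the Witten spinor to relate curvature and mass is an idea of Bray and Finster
\cite{BF}, whose estimate runs in the other direction. Measuring curvature by
its Green potential is familiar from the Kato-class literature \cite{Car}.

\medskip
We begin the derivations with the field equations. Let $\rho,p_i$ be
$\tilde\rho,\tilde p_i$ multiplied by $e^{-2U}\Phi^{-2}$. Let $S$ be the
stress tensor with eigenvalues $p_i$ relative to $h$, and $P=p_1+p_2+p_3$.
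From now on all operators and integrals refer to $h$, so that $E=\int\rho$ and
$\Pi=\int P$. The metric $\Phi\tilde g$ obeys Einstein's equations with the
scalar term $2\beta\,ds^2$ in its Ricci tensor, and their static reduction is
\begin{equation}
\begin{gathered}
\Delta U=4\pi(\rho+P),\qquad \Delta s=4\pi(\rho-P),\\
\Ric=2\,dU\otimes dU+2\beta\,ds\otimes ds+8\pi(S-Ph).
\end{gathered}
\label{fe}
\end{equation}
With $K=|\nabla U|^2+\beta|\nabla s|^2$, the scalar curvature and the Einstein
tensor of $h$ are
\begin{equation}
R=2K-16\pi P,\qquad
\mathrm{Ein}=2\,dU\otimes dU+2\beta\,ds\otimes ds-Kh+8\pi S .
\label{ein}
\end{equation}
The ADM mass of an asymptotically flat 3-metric equals
$-\frac1{8\pi}\lim\oint\mathrm{Ein}(x,n)$ over large spheres \cite{MT}. Here
$\mathrm{Ein}=O(r^{-4})$, so {\it $h$ has zero mass}.

By (\ref{fe}), the physical spatial metric $e^{2\beta s-2U}h$ then has ADM
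mass $E+\Pi-\beta(E-\Pi)$. The Keplerian mass, which is the flux of $V$, is
$E+\Pi+\beta(E-\Pi)$. Their ratio is (\ref{gamma}). If $\tilde g$ is Ricci
flat near infinity, the same argument with $V$ in place of $U$ and no scalar
shows that the two masses agree. Hence $\Theta=1$. Conversely, a spherical
body with $\Theta=1$ has $s=0$ outside, and its exterior is Schwarzschild.

For $X,Y\in\mathbb R^2$ we shall use
\begin{gather*}
\langle X,Y\rangle=(X_1+X_2)(Y_1+Y_2)+\beta(X_1-X_2)(Y_1-Y_2),\\
J(X)=\langle X,X\rangle^{1/2},\qquad
\nu(X)=\langle X,(1,0)\rangle=(1+\beta)X_1+(1-\beta)X_2 .
\end{gather*}

\medskip
{\it Proof of Theorem 1.} Put $w=3L/(4-2\beta)$. We must show that
$2\Theta(1-11w)\le L$, so we may assume $w<1/11$.

First we estimate the potentials. Let $G=(-\Delta)^{-1}$ be the positive Green
operator, $u=G(4\pi\rho)$, $v=G(4\pi P)$ and $Y=(u,v)$. Then $U=-u-v$,
$s=v-u$ and $\nu(Y)=-V\le L$. By (\ref{ec}), $0\le v\le3u$. Write
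$\bar\nu(Y)=\langle Y,(0,1)\rangle$. The identities
\begin{gather*}
\nu(Y)-\tfrac{4-2\beta}3\,v=\tfrac{1+\beta}3(3u-v),\\
(2+\beta)\nu(Y)-(2-\beta)\bar\nu(Y)=2\beta(3u-v)
\end{gather*}
show that $v\le w$. They also show that, for $Y_*=(w/3,w)$,
\[
\nu(Y)\le\nu(Y_*)=L,\qquad \bar\nu(Y)\le\bar\nu(Y_*)\le\tfrac83w .
\]
Hence $\langle Y,(\rho,P)\rangle\le\langle Y_*,(\rho,P)\rangle$. Now
$\frac12\Delta\langle Y,Y\rangle=K-4\pi\langle Y,(\rho,P)\rangle$. Integrating
this equation, and also applying $G$ to it, we get
\begin{equation}
\begin{gathered}
\int K\le4\pi\big(LE+\tfrac83w\Pi\big),\\
GK\le\langle Y_*,Y\rangle-\tfrac12\langle Y,Y\rangle
\le\tfrac12\langle Y_*,Y_*\rangle\le\tfrac43w^2 .
\end{gathered}
\label{K}
\end{equation}
Since $p_i\ge0$, we have $|S-Ph|^2=P^2+\sum p_i^2\le2P^2$. So
$|\Ric|\le2K+8\sqrt2\,\pi P$, and
\begin{equation}
G|\Ric|\le2\big(\sqrt2\,w+\tfrac43w^2\big),\qquad
\int|\Ric|\le8\pi\big(LE+(\sqrt2+\tfrac83w)\Pi\big).
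\label{Ric}
\end{equation}

Next we show that the Dirac operator is coercive. Let $q\ge0$ be locally
Lipschitz and $O(r^{-4})$. For a compactly supported section $A$ of a bundle
with metric connection,
\begin{equation}
\int q|A|^2\le(\sup Gq)\int|\nabla A|^2 .
\label{hardy}
\end{equation}
This follows from the inequality
$\int|\nabla\zeta|^2\ge\int\zeta^2(-\Delta F)/F$, valid for $F>0$, with $F=Gq$
and $\zeta=|A|$.

Let $\D=\sum e_i\cdot\nabla_i$ act on spinors or on spinor-valued 1-forms. On
spinors, $\D^2=\nabla^*\nabla+R/4$. On spinor-valued 1-forms there is the
additional term $\sum_{i<j}e_ie_j\otimes\mathrm{Rm}(e_i,e_j)$. In three
dimensions, in a frame diagonalizing $\Ric$, the operator
$\mathrm{Rm}(e_i,e_j)$ has norm $|\mathrm{Ein}_{kk}|$, where $k$ is the third
index. By (\ref{ein}), $\sum_k|\mathrm{Ein}_{kk}|\le3K+8\pi P$. In both cases,
therefore, $\D^2\ge\nabla^*\nabla-q$ with $q=12\pi P+\frac52K$. By (\ref{K}),
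$Gq\le3w+\frac{10}3w^2\le4w$. So (\ref{hardy}) gives, in $L^2$ norms,
\begin{equation}
\|\D A\|^2\ge(1-4w)\|\nabla A\|^2,\qquad A\in C_c^\infty .
\label{coer}
\end{equation}
The sections $\D A$ are dense in $L^2$. Indeed, let $B\in L^2$ be orthogonal
to all of them. Then $B$ is smooth and $\D B=0$. Applying (\ref{coer}) to $B$
times cutoffs whose gradients tend uniformly to zero gives $\nabla B=0$, and so
$B=0$. Thus $\D$ maps the completion $\mathcal H$ of $C_c^\infty$ in the norm
$\|\nabla A\|$ isomorphically onto $L^2$.

Take a spinor $\psi_0$ that is constant and of unit length near infinity.
There is then a smooth $\psi\in\psi_0+\mathcal H$ with $\D\psi=0$. Since
$\mathcal H\subset L^6$, local elliptic estimates give $|\psi|\to1$ at
infinity. Witten's identity \cite{Wit} states that for such a spinor
$\int(|\nabla\psi|^2+\frac14R|\psi|^2)$ is $4\pi$ times the ADM mass, whatever
the sign of $R$. The mass is zero, so
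\begin{equation}
W:=\int4\pi P|\psi|^2=\|\nabla\psi\|^2+\tfrac12\int K|\psi|^2 .
\label{wit}
\end{equation}

We bound $W$ from both sides. Let $m=\sup|\psi|$. From
$\nabla^*\nabla\psi=(4\pi P-K/2)\psi$ we get $-\Delta|\psi|\le4\pi Pm$ weakly.
Hence $|\psi|\le1+mv$ and $m\le1/(1-w)$. The same equation gives
\[
-\Delta(1-|\psi|^2)\le F:=2|\nabla\psi|^2+K|\psi|^2,\qquad \int F=2W .
\]
By the maximum principle, $1-|\psi|^2\le GF$. Multiplying by $4\pi P$ and
using the symmetry of $G$, we find $4\pi\Pi-W\le\int vF\le2wW$. Therefore
\begin{equation}
\frac W{m^2}\ge4\pi\Pi\,\frac{(1-w)^2}{1+2w}\ge4\pi\Pi(1-4w).
\label{low}
\end{equation}

For the upper bound, regard $\nabla\psi$ as a spinor-valued 1-form. Commuting
derivatives and using $\D\psi=0$,
\[
(\D\nabla\psi)(e_j)=\sum_ie_i\cdot[\nabla_i,\nabla_j]\psi
=\pm\tfrac12\Ric(e_j)\cdot\psi
\]
in a synchronous frame. So $|\D\nabla\psi|\le\frac m2|\Ric|$. For
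$A\in C_c^\infty$, the Cauchy--Schwarz inequality, (\ref{hardy}) and
(\ref{coer}) give
\[
|(\nabla\psi,\D A)_{L^2}|^2\le\frac{m^2}4\int|\Ric|\int|\Ric||A|^2
\le\frac{m^2}4\,\frac{\sup G|\Ric|}{1-4w}\,\|\D A\|^2\int|\Ric| .
\]
The $\D A$ are dense, so this bounds $\|\nabla\psi\|$. With (\ref{Ric}),
\[
\|\nabla\psi\|^2\le4\pi m^2c\,\big(LE+(\sqrt2+\tfrac83w)\Pi\big),\qquad
c=\frac{\sqrt2\,w+\frac43w^2}{1-4w}.
\]
Insert this, (\ref{K}) and (\ref{low}) in (\ref{wit}). The result is
\[
\Theta\Big[1-\tfrac{16}3w-c\big(\sqrt2+\tfrac83w\big)\Big]\le\tfrac12(1+2c)L .
\]
The bracket is at least $(1+2c)(1-11w)$, because for $w<1/11$
\[
c\big(2+\sqrt2-\tfrac{58}3w\big)
\le(2+\sqrt2)\big(\sqrt2+\tfrac43w\big)w\le\tfrac{17}3w .
\]
This proves (\ref{T1}). Setting $\Theta=1$ gives
$L\ge2(2-\beta)/(35-\beta)$, which is the stated threshold. \hfill$\square$

\medskip
We turn to spherical bodies. Write $h=d\ell^2+a(\ell)^2d\Omega^2$, and let
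$p_r,p_T$ be the radial and tangential pressures. Put
\[
X(\ell)=\int_0^\ell4\pi a^2(\rho,P)\,d\ell,\qquad y=a(a'-1),
\]
and abbreviate $J=J(X)$, $\nu=\nu(X)$. The first two equations of (\ref{fe})
become
\begin{equation}
a^2U'=X_1+X_2,\qquad a^2s'=X_1-X_2 ,
\label{Us}
\end{equation}
so that $a^2V'=\nu$ and $K=J^2/a^4$. The third is equivalent to
\[
\frac{a'^2-1}{a^2}=K+8\pi p_r,\qquad \frac{a''}a=-K+8\pi p_T .
\]
Taking the radial equation and the trace, we obtain
\begin{equation}
8\pi a^4p_r=Z:=y^2+2ay-J^2,\qquad (X_2-y)'=\frac{J^2-y^2}{2a^2}.
\label{sph}
\end{equation}
The integral of the last equation is a virial identity of the kind found by
Gourgoulhon and Bonazzola \cite{GB}.

Since $Z\ge0$, we have $a'^2\ge1$. As $a'(0)=1$, it follows that $a'\ge1$.
So $a$ can serve as a coordinate, and $y\ge\sqrt{a^2+J^2}-a$, with equality in
vacuum. The function $I=X_2-y$ goes from $0$ at the centre to $\Pi$ at
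infinity, and
\begin{equation}
\frac{dI}{da}=\frac{J^2-y^2}{2a(a+y)},\qquad
\frac{dV}{da}=\frac{\nu}{a(a+y)} .
\label{IV}
\end{equation}
If $\nu\ge0$ along the curve $X$, then $L=V(\infty)-V(0)$ and $z$ is the
central redshift. By (\ref{ec}) this always holds for $\beta<2$.

\medskip\noindent{\bf Lemma.} {\it Let $\Pi=1$. Choose numbers $\nu_*>0$ and
$J_*>1$, and put
\[
\lambda=\frac{J_*^2-1}{2\nu_*},\qquad d(X)=J(X)^2-2\lambda\nu(X).
\]
Suppose that the curve $X(\ell)$ lies in a convex polygon whose vertices
satisfy
\begin{equation}
\nu\ge0,\qquad d\le\min\{1,\ \nu^2/\nu_*^2,\ J^2/J_*^2\}.
\label{vert}
\end{equation}
Then $L>\dfrac{\nu_*}{J_*}\ln\dfrac{J_*+1}{J_*-1}$.}

\medskip
{\it Proof.} Let $a_0=\lambda\nu_*=(J_*^2-1)/2$. Define $k(a)=a$ for
$a\le a_0$ and $k(a)=(a^2+a_0)/\sqrt{a^2+J_*^2}$ for $a\ge a_0$. At a vertex,
(\ref{vert}) gives
\[
a^2-\frac{(a^2+\lambda\nu)^2}{a^2+J^2}
=\frac{d\,a^2-\lambda^2\nu^2}{a^2+J^2}
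\le\frac{\max\{a^2-a_0^2,0\}}{a^2+J_*^2}=a^2-k^2 .
\]
For $d\le0$ this is clear. For $d>0$, use $\lambda^2\nu^2\ge d\,a_0^2$ and
$d\,(a^2+J_*^2)\le a^2+J^2$. Thus, with $b=\sqrt{a^2+J^2}$,
\begin{equation}
a^2+\lambda\nu\ge kb
\label{cal}
\end{equation}
at every vertex. For fixed $a>0$ the left side is affine in $X$, and $b$ is
strictly convex in $X$. So (\ref{cal}) holds on the whole polygon, strictly
except at vertices. Since $y\ge b-a\ge0$,
\[
\tfrac12(J^2-y^2)-\lambda\nu\le a(b-a)-\lambda\nu\le b(a-k).
\]
Now $k\le a$ and $a+y\ge b$, so (\ref{IV}) yields
\[
\frac{d}{da}(I-\lambda V)\le1-\frac ka .
\]
This is strict on some interval, because $X$ is continuous and not constant.
We have $\sqrt{a_0^2+J_*^2}=a_0+1$ and
\begin{equation}
\int_{a_0}^\infty\frac{da}{a\sqrt{a^2+J_*^2}}
=\frac1{J_*}\ln\frac{J_*+1}{J_*-1}.
\label{int}
\end{equation}
Integration therefore gives
$1-\lambda L<1-\frac{\lambda\nu_*}{J_*}\ln\frac{J_*+1}{J_*-1}$.
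\hfill$\square$

\medskip
{\it Proof of Theorem 2.} The case $\Pi=0$ is trivial, so rescale lengths to
make $\Pi=1$. Let $e=\max\{1,1/\Theta\}$. Both components of $X$ are
nondecreasing and $X_2\le3X_1$. So $X$ lies in the polygon with vertices
\[
(0,0),\qquad(e,0),\qquad(e,1),\qquad C=(\tfrac13,1).
\]
All of them have $\nu\ge0$. The origin has $d=0$. The vertex $(e,0)$ has
$d=(1+\beta)e(e-2\lambda)$, which is negative in each case below. At $C$,
\[
\nu_C=\frac{4-2\beta}3,\qquad J_C^2=\frac{16+4\beta}9 .
\]
If $\nu_*,J_*$ are the values of $\nu,J$ at a point $(1/\tau,1)$, then
(\ref{vert}) holds at that point with $d=1$, and the bound in the Lemma is
$f(\tau)$.

(a) Here $\beta\le1/3$. Take for $\nu_*,J_*$ the values at $(e,1)$. Then
$J_*\le\nu_*\le(4e+2)/3$ and
\[
2\lambda=e+\frac12+\frac{(e-1)(1-3\beta)}{2\nu_*}\ge e+\frac12 .
\]
Only $C$ remains to be checked. Since $\nu_C\ge10/9$ and $J_C^2\le52/27$, we
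have $d(C)\le(37-30e)/27<1$. If $d(C)\le0$ we are done. Otherwise note that
$(37-30e)(4e+2)^2$ decreases for $e\ge1$, so that
\[
d(C)J_*^2\le d(C)\nu_*^2\le\frac{(37-30e)(4e+2)^2}{243}\le\frac{28}{27}
<\nu_C^2\le J_C^2 .
\]
This is (\ref{vert}), and the Lemma gives $L>f(1/e)$.

(b) Here $11/13\le\beta<2$ and $e=1$. Take the values at $C$. Then
$\lambda=(7+4\beta)/(24-12\beta)\ge3/4$. At $(1,1)$ we have $\nu=J=2$, which
exceeds both $\nu_C$ and $J_C$, and $d=4-4\lambda\le1$. So (\ref{vert}) holds
and $L>f(3)$.

(c) Here $\beta<11/13$ and $e=1$. Take $\nu_*=10/13$ and $J_*^2=28/13$, so that
$\lambda=3/4$. The vertex $(1,1)$ is treated as in (b). At $C$ we have
$\nu_C\ge\nu_*$ and $J_C\le J_*$, whence
\[
d(C)\le J_C^2-(J_*^2-1)\le J_C^2/J_*^2\le1 .
\]
The Lemma gives $L>0.871$, and so $z>1.39$. \hfill$\square$

\medskip
{\it Proof of Theorem 3.} We prescribe $X(\ell)$ and solve $a'=1+y/a$, the
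second equation of (\ref{sph}), and (\ref{Us}), with $U,s\to0$ at infinity. We
then read off $(\rho,P)=X'/(4\pi a^2)$, $p_r=Z/(8\pi a^4)$ and
$p_T=(P-p_r)/2$. All of (\ref{fe}) then holds, and the Bianchi identity gives
the conservation law for the matter. Differentiation gives
\begin{equation}
\Big(\frac Za\Big)'=\frac2a\Big[(a+y)X_2'-\langle X,X'\rangle\Big].
\label{Z}
\end{equation}
In particular, $Z=0$ persists wherever $X$ is constant.

We first show how to add one smooth layer. Suppose the solution is vacuum with
$X=X^0$ beyond some radius; flat space, with $X^0=0$, is allowed. Let
$N=(N_1,N_2)$ with $0<N_2\le3N_1$. Put $J_0=J(X^0)$ and $J_1=J(X^0+N)$. Suppose
that a radius $a_*>0$ inside the vacuum region satisfies
\begin{equation}
2N_2\sqrt{a_*^2+J_0^2}+N_2^2+J_0^2-J_1^2=0 .
\label{junc}
\end{equation}
Fix a smooth step $\chi$ from $0$ to $1$ on $[0,1]$, flat at both ends, with
$\chi'>0$ inside and $\chi'$ monotone near each end. On a layer
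$\ell=\ell_0+\delta\xi$, $0\le\xi\le1$, starting at $a=\alpha$, put
$X=X^0+\chi(\xi)N$. The equations are
\[
\frac{da}{d\xi}=\delta\Big(1+\frac ya\Big),\qquad
\frac{dy}{d\xi}=N_2\chi'-\delta\,\frac{J^2-y^2}{2a^2},\qquad
y(0)=\sqrt{\alpha^2+J_0^2}-\alpha .
\]
Their solution depends smoothly on $(\delta,\alpha)$, including at $\delta=0$.
For $\delta=0$, the value of $Z$ at $\xi=1$ is the left side of (\ref{junc})
with $\alpha$ in place of $a_*$. This has a simple zero at $\alpha=a_*$. By the
implicit function theorem there is $\alpha(\delta)\to a_*$ for which $Z=0$ at
$\xi=1$. The solution then continues smoothly as a vacuum with $X=X^0+N$.

It remains to check (\ref{ec}) in the layer. By (\ref{Z}),
$d(Z/a)/d\xi=2\chi'H/a$, where $H=(a+y)N_2-\langle X,N\rangle$. As
$\delta\to0$, (\ref{junc}) shows that
\[
H\to\big(J(N)^2-N_2^2\big)\big(\tfrac12-\chi\big)\quad\text{in }C^1[0,1],
\]
and $J(N)>N_2$. For small $\delta$, then, $H$ changes sign exactly once, from
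positive to negative. So $Z/a$ rises from zero and falls back to zero, and
\[
0\le Z\le C_1\min\{\chi,1-\chi\}\le C_2\,\chi'
\]
with constants independent of $\delta$. Since
$\rho=N_1\chi'/(4\pi a^2\delta)$, this gives $0\le p_r\le C_3\,\delta\rho$.
Also $P=(N_2/N_1)\rho$. Hence (\ref{ec}) holds for small $\delta$, and
$p_r,p_T\le\rho$ if $N_2\le2N_1$. The change of $V$ across the layer is
$O(\delta)$.

For the first assertion, add to flat space a layer with $N=(1/\tau,1)$. Then
$\Theta=\tau$ and $a_*=(J_1^2-1)/2$. Outside the layer
$h=da^2/(1+J_1^2/a^2)+a^2d\Omega^2$, which is asymptotically flat. By
hypothesis $\nu\ge0$, and (\ref{IV}) and (\ref{int}) give $L\to f(\tau)$ as
$\delta\to0$.

For the second assertion, let $\tau>1$ and start from such a body, so that
$X^0=(1/\tau,1)$. The hypothesis $\beta(1-1/\tau)\le1+1/\tau$ gives
$J_0^2\le2(1+1/\tau)<4$. Add a second layer with $N=(1-1/\tau+\eta,\eta)$. Then
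$J_1=2(1+\eta)$, so for small $\eta>0$ equation (\ref{junc}) has a solution,
and $a_*\to\infty$ as $\eta\to0$. The new layer leaves $\nu\ge0$ and changes
$L$ by $O(1/a_*)$. Outside it $X_1=X_2$, so $\Phi=1$ and the metric is
Schwarzschild. Between the layers $a^2s'=1/\tau-1\ne0$. \hfill$\square$

\medskip
Two consequences may be noted. First, a static body of general relativity with
traceless matter and nonnegative pressures solves (\ref{fe}) with $s=0$ for
every $\beta$. Letting $\beta\to0$ in Theorem 1 shows that it has $L\ge4/35$,
whatever its shape. If it is spherical, then $z>2$. This applies, for example,
to smooth compactly supported static clouds of massless particles.

Second, it was suggested in \cite{Koz} that the dilaton inside matter could
act as galactic dark matter. The Keplerian mass of a body is
$(1+\beta)E(1+\gamma_0\Theta)$, and $1+\beta$ is just the constant measured in
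a Cavendish experiment. For a static galaxy with $L\le10^{-5}$ and
$\omega\ge-1$, Theorem 1 gives $\Theta<5.1\times10^{-6}$. So the massless
dilaton supplies no missing mass. Moreover
$0\le\gamma-\gamma_0<5.1\times10^{-6}$, so such a body does not hide the
dilaton from exterior tests either.

Some questions remain open. The constant $33$ in (\ref{T1}) is not claimed to
be optimal, and we have not determined $z_*$ for $-10/11<\omega<0$. The value
$z_*=2$ for $\omega\ge0$ remains optimal under the dominant energy condition.
For the string dilaton, however, the extremal layers have $p_T\approx3\rho/2$;
if the dominant energy condition is added to (\ref{ec}), we know only that the
threshold lies between $1.067$ and $e^{f(2)}-1<1.57$. The examples of
Theorem 3 are anisotropic, and no equation of state or stability is claimed for
them. A dilaton potential, a variable $\omega$ and vector-metric theories are
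not covered.

\end{document}
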